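\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\deq}{\equiv}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\El}{\mathit{El}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\Prop}{\mathit{Prop}}
\newcommand{\isProp}{\mathit{isProp}}
\newcommand{\isContr}{\mathit{isContr}}
\newcommand{\node}{\mathit{sup}}
\newcommand{\un}{\mathit{un}}
\newcommand{\refl}{\mathit{refl}}
\newcommand{\wUA}{\mathit{wUA}}
\newcommand{\RR}{\mathit{RR}}
\newcommand{\RegI}{\mathit{Reg}_{\mathit{Id}}}
\newcommand{\RegN}{\mathit{Reg}_{\N}}
\newcommand{\Tree}{\mathit{Tree}}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}

\begin{document}

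\title{Inconsistency of Resizing Rules in Univalent Type Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voevodsky's resizing rules put every proposition, and the type of all propositions, into the lowest universe.
We prove that each of these rules contradicts univalence if the theory has an interval with regular coercion, or higher inductive types, or coinductive types, or if its abstractions carry no type annotations.
We also show that the rules have no consistent univalent model in which the type of natural numbers is a strict natural numbers object.
For the minimal theory with annotated abstractions we do not decide consistency, but we prove that the rules destroy strong normalization.
\end{abstract}

\maketitle

\section{Introduction}

Voevodsky proposed in \cite{resizing} to make univalent type theory impredicative by means of \emph{resizing rules}.
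The rule $\RR_1$ puts every proposition into the lowest universe, and the rule $\RR_2$ puts the type of all propositions there.
These rules belong to the intended foundation of the UniMath library \cite{unimath}.
They should be distinguished from the resizing \emph{axiom} \cite[Axiom~3.5.5]{hottbook}, which only says that every proposition is equivalent to a small one.

The axiom follows from excluded middle, so it holds in the simplicial model \cite{lem}.
Whether the rules are consistent with univalence has been an open problem (see, for example, the discussion of resizing in \cite{escardo}).
A related open problem is to find computation rules for the axiom \cite{cchm,tosun}.

We answer the first question in the negative for several standard forms of univalent type theory.
By theorem~\ref{thm:main} and corollary~\ref{cor:theories}, each of $\RR_1$ and $\RR_2$ is inconsistent with each of the following theories:
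\begin{enumerate}
\item Homotopy type theory with an interval type \cite{isaev,arend}.
\item Homotopy type theory or cubical type theory with higher inductive types. One closed recursive higher inductive type is enough.
\item Martin-L\"of type theory with univalence and the coinductive types of Coq.
\item Martin-L\"of type theory with univalence and no further type formers, presented with unannotated abstractions $\lambda x.\,t$ as in \cite[Appendix~A.1]{hottbook}.
\end{enumerate}
In the first three cases, the resizing axiom itself becomes inconsistent if we give it the evident computation rule $\out(\inn(a)) \deq a$.
We also prove that this computation rule fails in every consistent univalent model with $\eta$ for functions and a strict natural numbers object (corollary~\ref{cor:models}).

Our proof of (1) uses two tools with which Isaev \cite{isaev} constructs model structures on categories of models of type theories.
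The first is weak univalence, which he uses to contract a type equipped with an equivalence onto a given type.
Similarly, the type of all contractible types contracts onto the unit type.
After resizing, this type has a code for itself.
That is not yet a contradiction, since every contractible type is inhabited anyway.

The second tool is regular coercion.
It moves data between the fibres of a family and leaves the data judgmentally unchanged if the family is constant.
We apply it to a sum which occurs among its own summands, and obtain a \emph{judgmental} fixed point for every endomap of a contractible type.
But a nontrivial loop acts on the based path space, which is contractible, without judgmental fixed points.
This proves (1).
The same argument with $\N$ in place of the interval gives the result on models, and two other constructions of fixed points give (2)--(4).

Those two constructions adapt known paradoxes of a type of all types: Coquand's paradox of trees \cite{trees} and Hurkens' paradox \cite{hurkens}.
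The fact that the latter yields a fixed-point combinator when annotations are erased is due to Barthe and Coquand \cite{barthe-coquand}; see also \cite{looping}.
The closest earlier result that we know is that of Abel and Coquand \cite{abel-coquand}, who obtain a nonterminating term from impredicativity and a proof-irrelevant equality.
Their conclusion concerns normalization and not consistency.
That judgmental equality can distinguish elements of a contractible type was exploited in \cite{anonymous}.

One case is not settled here.
We do not know whether the rules are consistent with univalence when abstractions are annotated and none of the above features is present.
This is the fragment to which UniMath restricts itself.
We show that it is not strongly normalizing, and that its consistency would imply that the pure type system $\lambda{*}$ has no fixed-point combinator.
The latter question goes back to \cite{meyer-reinhold,howe} and, as far as we know, is open.

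Section~\ref{sec:theories} introduces the theories and extracts from each form of resizing a universe of contractible types that contains itself.
Section~\ref{sec:fixed} constructs the fixed points and derives the contradiction.

\section{Theories with resizing rules}
\label{sec:theories}

This section fixes the base theory and the extensions that we consider.
As in \cite{isaev}, the sign $+$ denotes the union of theories.

Let $T$ be intensional Martin-L\"of type theory with $\Pi$ types, $\Sigma$ types, identity types, the types $0$, $1$, $2$, $\N$, and cumulative universes $\U_0 : \U_1 : \ldots$, presented as in \cite[Appendix~A.2]{hottbook}.
We include in $T$ two axioms: function extensionality, and propositional extensionality, which says that logically equivalent propositions in $\U_i$ are equal.
We write $\deq$ for judgmental equality, $=$ for the identity type, and $*$ for concatenation of paths.
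No $\eta$-rules are assumed.
We never use the judgmental computation rule of the identity type, so path types of cubical type theory can serve as identity types.
When we name the components of an element of a $\Sigma$ type, the names abbreviate projections.

Abstractions in $T$ carry their domains, although we usually do not print them.
We denote by $T^-$ the variant of $T$ in which abstractions $\lambda x.\,t$ and applications $t\,u$ really have no annotations.
Outside subsections \ref{sec:domain-free} and \ref{sec:minimal}, our constructions do not depend on the presentation.
In particular, they are valid when every operation is fully annotated, that is, when $T$ is regarded as an algebraic theory.

The theory $\wUA$ assigns to every equivalence $e : X \to Y$ of types in $\U_i$ a path $\mathit{ua}(e) : X = Y$ such that transport along $\mathit{ua}(e)$ is pointwise equal to $e$.
This follows from the univalence axiom.
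It also follows from the weak univalence of \cite[subsection~2.5]{isaev} if universes are closed under the operation $\mathit{iso}$ defined there.

We use the following facts from \cite[Section~3.11]{hottbook} without comment.
A product of contractible types over any type is contractible.
A sum of contractible types over a contractible type is contractible.
For every $y_0 : Y$, the type $\Sigma(y : Y)\,(y_0 = y)$ is contractible.

\subsection{Resizing}

Let $\Prop_i$ be the type $\Sigma(X : \U_i)\,\isProp(X)$.
Voevodsky's rules $\RR_1$ and $\RR_2$ are, respectively,
\[ \frac{\Gamma \vdash A : \U_i \qquad \Gamma \vdash p : \isProp(A)}{\Gamma \vdash A : \U_0}
\qquad \text{and} \qquad
\frac{\Gamma\ \mathit{ctx}}{\Gamma \vdash \Prop_i : \U_0}. \]

We also consider a theory $\RR_\beta$ in which resizing is an explicit operation.
It has constants
\begin{align*}
\mathit{rs} & : \Prop_1 \to \Prop_0 \\
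\inn & : \Pi(P : \Prop_1)\,\pi_1(P) \to \pi_1(\mathit{rs}\,P) \\
\out & : \Pi(P : \Prop_1)\,\pi_1(\mathit{rs}\,P) \to \pi_1(P)
\end{align*}
and one equation $\out\,P\,(\inn\,P\,a) \deq a$.
Without the equation, this is just the resizing axiom for $\U_1$.
The rule $\RR_1$ interprets $\RR_\beta$, with $\inn$ and $\out$ the identity functions.

\subsection{Regularity}

The theory $\RegI$ has an operation $\mathit{tr}$ with the following rules:
\[ \frac{\Gamma, y : Y \vdash F\ \mathit{type} \qquad \Gamma \vdash p : y_0 =_Y y_1 \qquad \Gamma \vdash a : F[y := y_0]}{\Gamma \vdash \mathit{tr}(\lambda y.\,F, p, a) : F[y := y_1]} \]
\[ \frac{\Gamma \vdash p : y_0 =_Y y_1 \qquad \Gamma \vdash a : A}{\Gamma \vdash \mathit{tr}(\lambda y.\,A, p, a) \deq a} \]
It is interpretable in the theories with an interval type, path types and the rule $\sigma$ of \cite[Section~2]{isaev}.
Indeed, identity types are path types there, and $\sigma$ is the equation $\mathit{coe}_0(\lambda i.\,A, a) \deq a$ for a type $A$ that does not depend on $i$.
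So we can let
\[ \mathit{tr}(\lambda y.\,F, p, a) := \mathit{coe}_0(\lambda i.\,F[y := \mathit{at}(p,i)], a). \]

The theory $\RegN$ is a discrete analogue of $\RegI$.
It consists of the $\eta$-rule for $\Pi$ types and the following equation for the eliminator of $\N$:
\[ \frac{\Gamma \vdash a : A \qquad \Gamma \vdash n : \N}{\Gamma \vdash \mathit{rec}(\lambda k.\,A,\ a,\ \lambda k\,x.\,x,\ n) \deq a} \]
It says that iterating the identity function has no effect.

\subsection{Non-well-founded trees}

The theory $\Tree$ provides the following data for every closed contractible type $A : \U_1$ with centre $a_0$ and every closed family $F : A \to \U_1$:
\begin{align*}
V & : \U_1, & \node & : \Pi(a : A)\,(F\,a \to V) \to V, \\
v_0 & : V, & \un & : V \to \Sigma(a : A)\,(F\,a \to V),
\end{align*}
the equation $\un(\node(a,g)) \deq (a,g)$, and a path $v_0 = \node(a_0, \lambda x.\,v_0)$.
We will use only one instance of this scheme.

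\begin{lem}
\label{lem:tree}
The theory $\Tree$ is interpretable by higher inductive types that compute on point constructors.
It is also interpretable by coinductive types with dependent case analysis.
\end{lem}
\begin{proof}
Let $V$ be the higher inductive type with point constructors $\node$ and $v_0$ and a path constructor of type $\Pi(x\,y : V)\,(x = y)$.
The constructor $\node$ has the same form as that of the cumulative hierarchy \cite[Section~10.5]{hottbook}, and the path constructor is that of propositional truncation.
The type $V$ is contractible, which gives the required path.
Hence $\Sigma(a : A)\,(F\,a \to V)$ is contractible too.
We define $\un$ by the induction principle of $V$.
In the clause for $\node(a,g)$ we return $(a,g)$, and the other two clauses are supplied by contractibility of the codomain.
The required equation is the computation rule for $\node$.

Alternatively, let $V$ be the coinductive type with the single constructor $\node$, as in Coq.
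Define $\un$ by case analysis, and define $v_0$ by corecursion so that $\un(v_0) \deq (a_0, \lambda x.\,v_0)$.
Dependent case analysis proves $v = \node(\pi_1(\un\,v), \pi_2(\un\,v))$ for every $v$.
The instance at $v_0$ is the required path.
\end{proof}

\subsection{Contractible universes}

All three forms of resizing enter our proofs through the following structure.

\begin{defn}
A \emph{contractible universe} in an extension of $T$ or $T^-$ consists of closed terms $C : \U_1$ and $\El : C \to \U_1$, proofs that $C$ and all types $\El\,X$ are contractible, and closed functions which assign to $A : \U_1$ and $c : \isContr(A)$ terms
\[ \code{A} : C, \qquad \inn : A \to \El\,\code{A}, \qquad \out : \El\,\code{A} \to A \]
such that $\out(\inn(a)) \deq a$.
It is \emph{strict} if $\El\,\code{A} \deq A$.
\end{defn}

The notation hides the argument $c$.
For each type or family of types to which we apply these functions, we choose a proof of contractibility once.
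An instance of a family is always equipped with the corresponding instance of the chosen proof.

The next observation is elementary, and it may well be folklore.

\begin{lem}
\label{lem:universe}
The theory $T + \RR_\beta$ has a contractible universe.
The theories $T + \RR_1$ and $T + \RR_2$ have strict contractible universes.
The same is true for $T^-$ in place of $T$.
\end{lem}
\begin{proof}
Let $C_i := \Sigma(P : \Prop_i)\,\pi_1(P)$ and $\El\,X := \pi_1(\pi_1(X))$.
Each $\El\,X$ is an inhabited proposition, so it is contractible.
The type $C_i$ is equivalent to $\Sigma(X : \U_i)\,(\isProp(X) \times X)$.
The first component of any element of this type is equal to $1$ by propositional extensionality, and the type of the second component is a proposition.
Since $C_i$ is inhabited, it is contractible.

Let $A : \U_1$ be contractible.
Then we have $a : A$ and $p : \isProp(A)$.
For $\RR_\beta$, take $C := C_0$, which lies in $\U_1$, and $\code{A} := (\mathit{rs}(A,p), \inn\,(A,p)\,a)$, with the given functions $\inn$ and $\out$.
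For $\RR_1$, take $C := C_0$ and $\code{A} := ((A,p),a)$, which is well typed because the rule gives $A : \U_0$.
For $\RR_2$, we have $\Prop_1 : \U_1$ by cumulativity, so $C_1 : \U_1$, and we take $C := C_1$ and $\code{A} := ((A,p),a)$.
In the last two cases $\El\,\code{A} \deq A$, and $\inn$ and $\out$ are the identity functions.
\end{proof}

\section{Fixed points in theories with a contractible universe}
\label{sec:fixed}

We say that a theory \emph{has fixed points} if, for every context $\Gamma$ and all terms $Z : \U_1$, $c : \isContr(Z)$ and $f : Z \to Z$ in this context, there is a term $\omega$ such that
\[ \Gamma \vdash \omega \deq f\,\omega : Z. \]
A path from $\omega$ to $f\,\omega$ exists for every $\omega$, so it is essential that the equality is judgmental.
We first show that this property is incompatible with univalence, and then establish it in four situations.

\subsection{Loops}

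\begin{lem}
\label{lem:loops}
If an extension of $T$ or $T^-$ has fixed points, then it proves that every type in $\U_1$ is a set.
If it also contains $\wUA$, then it has a closed term of type $0$.
\end{lem}
\begin{proof}
Work in the context $Y : \U_1$, $y_0 : Y$, $\ell : y_0 = y_0$.
Let
\[ Z := \Sigma(y : Y)\,(y_0 = y), \qquad f := \lambda z.\,(\pi_1(z), \ell * \pi_2(z)). \]
The type $Z$ is contractible, so there is a term $\omega$ with $\omega \deq (\pi_1(\omega), \ell * \pi_2(\omega))$.
Applying $\pi_2$ to both sides gives
\[ \pi_2(\omega) \deq \ell * \pi_2(\omega) : y_0 = \pi_1(\omega). \]
Thus reflexivity is a path from $\pi_2(\omega)$ to $\ell * \pi_2(\omega)$.
Cancelling $\pi_2(\omega)$, we get $\ell = \refl$.
This is axiom K for $Y$, so $Y$ is a set \cite[Theorem~7.2.1]{hottbook}.

Now take $Y := \U_0$, $y_0 := 2$ and $\ell := \mathit{ua}(\mathit{not})$.
Transport along $\ell$ sends $\mathit{true}$ to $\mathit{false}$.
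Since $\ell = \refl$, we get $\mathit{true} = \mathit{false}$, and hence a term of type $0$.
\end{proof}

In the next four subsections, $C$ is a contractible universe, $Z : \U_1$ is a contractible type and $f : Z \to Z$ is a function, in an arbitrary context.

\subsection{Regular coercion}

We form the sum $B$ of all contractible types $X$ equipped with a function $(X \to X) \to Z$.
Since $B$ is contractible, coercion moves all values of an endomap of $B$ into a single summand.
This gives a function $(B \to B) \to Z$, and so $B$ is one of its own summands.

\begin{prop}
\label{prop:coe}
Every extension of $T + \RegI$ with a contractible universe has fixed points.
\end{prop}
\begin{proof}
Let
\[ Q := \Sigma(X : C)\,((\El\,X \to \El\,X) \to Z). \]
For $q : Q$, write $|q| := \El(\pi_1(q))$ and $h_q := \pi_2(q)$.
Let $B := \Sigma(q : Q)\,|q|$.
This is a contractible type in $\U_1$.
Choose $b_0 : B$ and $\kappa : \Pi(b : B)\,(b = b_0)$, and let $\hat B := \El\,\code{B}$.

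For $s : \hat B \to \hat B$, define
\begin{align*}
\bar s & := \lambda b.\,\out(s(\inn(b))) && : B \to B, \\
q_s & := \pi_1(\bar s\,b_0) && : Q, \\
\mathit{next}(s) & := \lambda x.\,\mathit{tr}\bigl(\lambda b.\,|\pi_1(\bar s\,b)|,\ \kappa(q_s,x),\ \pi_2(\bar s(q_s,x))\bigr) && : |q_s| \to |q_s|.
\end{align*}
In the last line, $\pi_2(\bar s(q_s,x))$ lies in the fibre of the family over $(q_s,x)$, and the fibre over $b_0$ is $|q_s|$.
So this term is well typed.
Now let
\begin{align*}
h & := \lambda s.\,f(h_{q_s}(\mathit{next}(s))) && : (\hat B \to \hat B) \to Z, \\
q_* & := (\code{B}, h) && : Q.
\end{align*}
Then $|q_*| \deq \hat B$ and $h_{q_*} \deq h$.
Hence we can define
\[ s_* := \lambda x.\,\inn(q_*,x) : \hat B \to \hat B. \]

For a variable $b : B$, we have
\[ \bar s_*\,b \deq \out(\inn(q_*, \inn(b))) \deq (q_*, \inn(b)). \]
Therefore $q_{s_*} \deq q_*$, and the family in $\mathit{next}(s_*)$ is judgmentally equal to the constant family $\hat B$.
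By regularity,
\[ \mathit{next}(s_*) \deq \lambda x.\,\pi_2(\bar s_*(q_*,x)) \deq \lambda x.\,\inn(q_*,x) \deq s_*. \]
It follows that $h\,s_* \deq f(h_{q_*}\,s_*) \deq f(h\,s_*)$, so $\omega := h\,s_*$ is a fixed point.
\end{proof}

\subsection{Regular recursion}

We repeat this argument with graphs in place of types and infinite chains in place of endomaps.
Coercion is replaced by composition along a chain.
The use of a structure assembled from all binary relations goes back to Girard's paradox \cite{girard}.

\begin{prop}
\label{prop:rec}
Every extension of $T + \RegN$ with a contractible universe has fixed points.
\end{prop}
\begin{proof}
For $A : \U_1$ and $R : A \to A \to \U_1$, define the type of chains as
\[ \mathit{Ch}(A,R) := \Sigma(v : \N \to A)\,\Pi(n : \N)\,R(v_{n+1}, v_n). \]
Let $Q$ be the type of triples
\[ X : C, \qquad E : \El\,X \to \El\,X \to C, \qquad h : \mathit{Ch}(\El\,X, \lambda x\,x'.\,\El(E\,x\,x')) \to Z. \]
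For such a triple $q$, we write $|q|$ for $\El\,X$, $q(x,x')$ for $\El(E\,x\,x')$, $h_q$ for $h$, and $\mathit{Ch}(q)$ for the domain of $h$.
Let $B := \Sigma(q : Q)\,|q|$.
For elements $(q,x)$ and $(q',x')$ of $B$, let $R((q,x),(q',x'))$ be the type of triples
\[ \varphi : |q| \to |q'|, \qquad \psi : \Pi(y\,y' : |q|)\,q(y,y') \to q'(\varphi\,y, \varphi\,y'), \qquad u : q'(\varphi\,x, x'). \]
The type $B$ and all types $R(b,b')$ are contractible and lie in $\U_1$.
We write $\mathit{id}$ for $\lambda y.\,y$ and $\mathit{id}'$ for $\lambda y\,y'\,u.\,u$.

A chain $(v,e) : \mathit{Ch}(q)$ gives a chain in $B$:
\[ \mathit{inj}(q,(v,e)) := (\lambda n.\,(q,v_n),\ \lambda n.\,(\mathit{id}, \mathit{id}', e_n)) : \mathit{Ch}(B,R). \]
We construct a function $\mathit{split} : \mathit{Ch}(B,R) \to \Sigma(q : Q)\,\mathit{Ch}(q)$ in the other direction.
Consider a chain with vertices $(q_n,x_n)$ and edges $(\varphi_n,\psi_n,u_n)$.
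By two recursions on $n$, define
\[ \Phi_n : |q_n| \to |q_0|, \qquad \Psi_n : \Pi(y\,y' : |q_n|)\,q_n(y,y') \to q_0(\Phi_n\,y, \Phi_n\,y') \]
as follows:
\begin{align*}
\Phi_0 & := \mathit{id}, & \Phi_{n+1} & := \lambda y.\,\Phi_n(\varphi_n\,y), \\
\Psi_0 & := \mathit{id}', & \Psi_{n+1} & := \lambda y\,y'\,u.\,\Psi_n\,(\varphi_n\,y)\,(\varphi_n\,y')\,(\psi_n\,y\,y'\,u).
\end{align*}
The value of $\mathit{split}$ on this chain is
\[ \bigl(q_0,\ (\lambda n.\,\Phi_n\,x_n,\ \lambda n.\,\Psi_n\,(\varphi_n\,x_{n+1})\,x_n\,u_n)\bigr). \]
It is well typed since $\Phi_n(\varphi_n\,x_{n+1}) \deq \Phi_{n+1}\,x_{n+1}$.

Suppose that the chain is $\mathit{inj}(q,(v,e))$.
Then $q_n \deq q$, $\varphi_n \deq \mathit{id}$ and $\psi_n \deq \mathit{id}'$ for a variable $n$.
So the motive of the first recursion is constant, and its step is the identity by $\eta$.
Hence $\Phi_n \deq \mathit{id}$ by $\RegN$.
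Now the motive of the second recursion is constant as well, and the same argument gives $\Psi_n \deq \mathit{id}'$.
Using $\eta$ once more, we obtain
\begin{equation}
\label{eq:split}
\mathit{split}(\mathit{inj}(q,(v,e))) \deq (q,(v,e)).
\end{equation}

Next, we turn $B$ into an element of $Q$.
Let
\[ \hat B := \El\,\code{B}, \qquad \hat E := \lambda x\,x'.\,\code{R(\out(x), \out(x'))}, \qquad \hat R := \lambda x\,x'.\,\El(\hat E\,x\,x'). \]
Define $\mathit{tail} : \mathit{Ch}(\hat B, \hat R) \to \mathit{Ch}(B,R)$ by
\[ \mathit{tail}(v,e) := (\lambda n.\,\out(v_{n+1}),\ \lambda n.\,\out(e_{n+1})). \]
Define $h : \mathit{Ch}(\hat B, \hat R) \to Z$ by $h\,\gamma := f(h_q\,\gamma')$, where $q$ and $\gamma'$ are the components of $\mathit{split}(\mathit{tail}\,\gamma)$.
Let $q_* := (\code{B}, \hat E, h) : Q$.
Then $|q_*| \deq \hat B$, $q_*(x,x') \deq \hat R(x,x')$ and $h_{q_*} \deq h$.

Finally, we define a chain $(v,e) : \mathit{Ch}(\hat B, \hat R)$ by recursion.
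Let $v_0$ be the centre of $\hat B$, and let $v_{n+1} := \inn(q_*,v_n)$.
Then $\out(v_{n+1}) \deq (q_*,v_n)$.
Let $e_0$ be the centre of $\hat R(v_1,v_0)$.
Given $e_n : \hat R(v_{n+1},v_n)$, the triple $(\mathit{id}, \mathit{id}', e_n)$ has type
\[ R((q_*,v_{n+1}),(q_*,v_n)) \deq R(\out(v_{n+2}), \out(v_{n+1})), \]
so we can let $e_{n+1} := \inn(\mathit{id}, \mathit{id}', e_n)$.
By construction, $\mathit{tail}(v,e) \deq \mathit{inj}(q_*,(v,e))$.
Now \eqref{eq:split} gives $h(v,e) \deq f(h_{q_*}(v,e)) \deq f(h(v,e))$, so $\omega := h(v,e)$ is a fixed point.
\end{proof}

\subsection{Trees}

The following proof is Coquand's version of Russell's paradox \cite{trees} with $Z$ in place of the empty type.
The new point is that the type of branches of the Russell tree can be made contractible.

\begin{prop}
\label{prop:tree}
Every extension of $T + \Tree$ with a contractible universe has fixed points.
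\end{prop}
\begin{proof}
Apply $\Tree$ to $C$ and $\El$, and let $a_0$ be the centre of $C$.
For $y : V$, denote the components of $\un\,y$ by $X_y$ and $g_y$.
Define the following types in $\U_1$:
\begin{align*}
x \in y & := \Pi(p : V \to C)\,\bigl(\Pi(a : \El\,X_y)\,\El(p(g_y\,a))\bigr) \to \El(p\,x), \\
D(x) & := (x \in x) \to Z, \\
V_0 & := \Sigma(x : V)\,(v_0 = x), \\
S & := \Sigma(z : V_0)\,D(\pi_1(z)).
\end{align*}
The types $D(x)$, $V_0$ and $S$ are contractible.
Let
\[ r := \node\bigl(\code{S},\ \lambda s.\,\pi_1(\pi_1(\out(s)))\bigr) : V. \]
Then $X_r \deq \code{S}$ and $g_r\,s \deq \pi_1(\pi_1(\out(s)))$.

The function
\[ \bigl(\Sigma(X : C)\,(\El\,X \to V_0)\bigr) \to V, \qquad (X,g) \mapsto \node(X, \lambda a.\,\pi_1(g\,a)) \]
has a contractible domain.
Its value at $(a_0, \lambda a.\,(v_0,\refl))$ is $\node(a_0, \lambda a.\,v_0)$, and its value at $(\code{S}, \lambda s.\,\pi_1(\out(s)))$ is $r$.
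Together with the path given by $\Tree$, this yields a path $\theta : v_0 = r$.

Define $\mathit{pack} : D(r) \to (r \in r)$ and $\mathit{unpack} : (r \in r) \to D(r)$ by
\begin{align*}
\mathit{pack}\,d & := \lambda p\,k.\,k(\inn((r,\theta),d)), \\
\mathit{unpack}\,w & := \out\bigl(w\ (\lambda x.\,\code{D(x)})\ (\lambda s.\,\inn(\pi_2(\out(s))))\bigr).
\end{align*}
The first term is well typed because $g_r(\inn((r,\theta),d)) \deq r$.
The second is well typed because $\pi_2(\out(s))$ has type $D(g_r\,s)$.
We have
\[ \mathit{unpack}(\mathit{pack}\,d) \deq \out(\inn(\pi_2(\out(\inn((r,\theta),d))))) \deq \out(\inn(d)) \deq d. \]
Thus $(r \in r) \to Z$ is a judgmental retract of $r \in r$, and the usual diagonal argument applies.
Let $d := \lambda w.\,f(\mathit{unpack}\,w\,w)$ and $\omega := d(\mathit{pack}\,d)$.
Then
\[ \omega \deq f(\mathit{unpack}\,(\mathit{pack}\,d)\,(\mathit{pack}\,d)) \deq f(d(\mathit{pack}\,d)) \deq f\,\omega. \qedhere \]
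\end{proof}

\subsection{Unannotated abstractions}
\label{sec:domain-free}

Here we carry out the construction of \cite{hurkens,barthe-coquand} inside $C$.
Every step is a typed equality.
So the proof works both when $\deq$ is generated by typed rules and when it is defined by untyped conversion, as in \cite[Appendix~A.1]{hottbook}.

\begin{prop}
\label{prop:hurkens}
Every extension of $T^-$ with a strict contractible universe has fixed points.
\end{prop}
\begin{proof}
Write $PA$ for the contractible type $A \to C$.
The type
\[ W := \Pi(X : C)\,(PP(\El\,X) \to \El\,X) \to PP(\El\,X) \]
is contractible and lies in $\U_1$, and $\El\,\code{W} \deq W$.
Define
\begin{align*}
\tau & := \lambda t\,X\,g\,p.\,t(\lambda x.\,p(g(x\,X\,g))) && : PPW \to W, \\
\rho & := \lambda x.\,x\,\code{W}\,\tau && : W \to PPW, \\
\delta & := \lambda x.\,\tau(\rho\,x) && : W \to W.
\end{align*}
For a function $k$ on $W$, let $k' := \lambda x.\,k(\delta\,x)$.
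For a function $r$ on $PW$, let $r^+ := \lambda p.\,r\,p'$.
Unfolding the definitions gives $\rho\,(\tau\,t)\,p \deq t\,p'$.
In particular,
\begin{equation}
\label{eq:delta}
\rho\,(\delta\,x)\,p \deq \rho\,x\,p'.
\end{equation}

For $p : PW$ and $x : W$, consider the contractible types
\begin{align*}
I(p) & := \Pi(x : W)\,\El(\rho\,x\,p) \to \El(p\,x), \\
R(x) & := \Pi(p : PW)\,\El(\rho\,x\,p) \to \El(p(\delta\,x)).
\end{align*}
By \eqref{eq:delta}, if $i : I(p)$ then $i' : I(p')$, and if $r : R(x)$ then $r^+ : R(\delta\,x)$.
Let $\Omega := \tau(\lambda p.\,\code{I(p)})$ and $\Delta := \lambda x.\,\code{R(x) \to Z}$.
Then
\[ \El(\rho\,\Omega\,p) \deq I(p'), \qquad \El(\Delta\,x) \deq (R(x) \to Z). \]
Hence, for all terms $p : PW$ and $x : W$, we have
\begin{align*}
l & := \lambda i.\,i\,\Omega\,i' && : I(p) \to \El(p\,\Omega), \\
m & := \lambda a\,r.\,f(r\,\Delta\,a\,r^+) && : \El(\rho\,x\,\Delta) \to \El(\Delta\,x).
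\end{align*}
Since there are no annotations, the term $l$ does not depend on $p$, and the term $m$ does not depend on $x$.
Let $L := \lambda p.\,l$ and $M := \lamb da x.\,m$.

Typing $m$ at $x$, $\delta\,x$ and $\delta(\delta\,x)$ shows that $M$ has each of the types $I(\Delta)$, $I(\Delta')$ and $I(\Delta'')$.
Typing $l$ at $p'$ and $p''$ shows that $L$ has each of the types $R(\Omega)$ and $R(\delta\,\Omega)$.
We write $M_0$, $M_1$, $M_2$ and $L_0$, $L_1$ to indicate which of these typings is used.
The subscripts are not part of the terms.
One $\beta$-step under the abstraction gives each of the equations
\[ M_0' \deq M_1 : I(\Delta'), \qquad M_1' \deq M_2 : I(\Delta''), \qquad L_0^+ \deq L_1 : R(\delta\,\Omega). \]
We also have
\begin{align*}
M_0\,\Omega & : I(\Delta') \to R(\Omega) \to Z, \\
L_0\,\Delta & : I(\Delta') \to R(\delta\,\Omega) \to Z, \\
M_1\,\Omega & : I(\Delta'') \to R(\delta\,\Omega) \to Z.
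\end{align*}
Therefore the following equalities hold at type $Z$:
\begin{align*}
M_0\,\Omega\,M_1\,L_0 & \deq f(L_0\,\Delta\,M_1\,L_0^+) \deq f(L_0\,\Delta\,M_1\,L_1) \\
& \deq f(M_1\,\Omega\,M_1'\,L_1) \deq f(M_1\,\Omega\,M_2\,L_1).
\end{align*}
Let $\omega := M\,\Omega\,M\,L$.
The first term in this chain is $\omega$, and the last is $f\,\omega$.
\end{proof}

\subsection{Inconsistency}

Combining the results above, we obtain the main theorem.

\begin{thm}
\label{thm:main}
Each of the following theories proves that every type in $\U_1$ is a set, and has a closed term of type $0$ once $\wUA$ is added:
\begin{enumerate}
\item $T + E + R$, where $E$ is one of $\RegI$, $\RegN$, $\Tree$, and $R$ is one of $\RR_1$, $\RR_2$, $\RR_\beta$.
\item $T^- + \RR_1$ and $T^- + \RR_2$.
\end{enumerate}
\end{thm}
\begin{proof}
By lemma~\ref{lem:universe}, these theories have contractible universes, which are strict in case (2).
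They have fixed points by propositions \ref{prop:coe}, \ref{prop:rec}, \ref{prop:tree} and \ref{prop:hurkens}.
Now apply lemma~\ref{lem:loops}.
\end{proof}

\begin{cor}
\label{cor:theories}
Each of $\RR_1$ and $\RR_2$ is inconsistent with each of the four theories listed in the introduction.
The theory $\RR_\beta$ is inconsistent with the first three of them.
\end{cor}
\begin{proof}
The first theory interprets $T + \wUA + \RegI$.
Here function extensionality is provable from path types, and propositional extensionality follows from $\wUA$.
The second and the third interpret $T + \wUA + \Tree$ by lemma~\ref{lem:tree}.
The fourth interprets $T^- + \wUA$.
\end{proof}

Models of the algebraic theory $T + \wUA + \RR_\beta$ are contextual categories with the corresponding operations.
We say that $\N$ is \emph{strict} in such a model if recursive definitions have unique solutions.
That is, for all $\Gamma \vdash a : A$ and $\Gamma, x : A \vdash s : A$, there is only one term $\Gamma, n : \N \vdash t : A$ with $t[0] \deq a$ and $t[n+1] \deq s[t]$.
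This is the case whenever terms are interpreted as sections in a locally cartesian closed category and $\N$ is interpreted by its natural numbers object, as in the usual simplicial and cubical models.

\begin{cor}
\label{cor:models}
If a model of $T + \wUA + \RR_\beta$ satisfies the $\eta$-rule for $\Pi$ types and $\N$ is strict in it, then its empty type is inhabited.
\end{cor}
\begin{proof}
Both sides of the equation of $\RegN$ are solutions of $t[0] \deq a$, $t[n+1] \deq t$.
Hence the model satisfies $\RegN$, and theorem~\ref{thm:main} applies.
\end{proof}

Since $\RR_1$ interprets $\RR_\beta$, it follows that $\RR_1$ cannot be justified by choosing different univalent universes in the simplicial or cubical models.

\subsection{The minimal annotated theory}
\label{sec:minimal}

Theorem~\ref{thm:main} does not cover $T + \wUA + \RR_1$ and $T + \wUA + \RR_2$.
The proof of proposition~\ref{prop:hurkens} fails for them, because $M_0$, $M_1$ and $M_2$ acquire different annotations.
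We finish with a partial result about these theories.

Let $\lambda{*}$ be the pure type system with one sort, the axiom $* : *$, annotated abstractions and $\beta$-conversion.
A \emph{fixed-point combinator} in $\lambda{*}$ is a closed term $Y : \Pi(X : *)\,(X \to X) \to X$ such that $Y\,X\,f =_\beta f(Y\,X\,f)$ for variables $X$ and $f$.

We need two known results.
First, $\lambda{*}$ has a closed well-typed term without a normal form \cite{girard,hurkens}.
Second, every pure type system is equivalent to its presentation with typed judgmental equality \cite{siles-herbelin}.
This means that the two presentations derive the same typing judgments, and that $\beta$-convertible terms of the same type are judgmentally equal.

\begin{prop}
Let $R$ be $\RR_1$ or $\RR_2$.
Then $T + R$ has a closed well-typed term with an infinite sequence of $\beta$-reductions.
If $T + \wUA + R$ is consistent, then $\lambda{*}$ has no fixed-point combinator.
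\end{prop}
\begin{proof}
Let $C$ be the strict contractible universe of lemma~\ref{lem:universe}, and let
\[ \mathit{pi} := \lambda(X : C)\,(F : \El\,X \to C).\,\code{\Pi(x : \El\,X)\,\El(F\,x)}. \]
Translate terms of $\lambda{*}$ as follows:
\begin{gather*}
{*}^\circ := \code{C}, \qquad x^\circ := x, \qquad (t\,u)^\circ := t^\circ\,u^\circ, \\
(\lambda(x : A).\,t)^\circ := \lambda(x : \El\,A^\circ).\,t^\circ, \qquad
(\Pi(x : A)\,B)^\circ := \mathit{pi}\ A^\circ\ (\lambda(x : \El\,A^\circ).\,B^\circ).
\end{gather*}
Translate $t : A$, both in contexts and in conclusions, as $t^\circ : \El\,A^\circ$.

The translation commutes with substitution, and we have
\[ \El\,{*}^\circ \deq C, \qquad \El(\mathit{pi}\,X\,F) \deq \Pi(x : \El\,X)\,\El(F\,x). \]
So the axiom $* : *$ becomes $\code{C} : C$, and formation of products becomes application of $\mathit{pi}$.
The rules for abstraction, application, conversion, congruence and $\beta$ become the corresponding rules of $T$.
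By induction on derivations in the presentation with typed equality, the translation preserves typing and judgmental equality.

The translation also takes $\beta$-steps to $\beta$-steps.
Applying it to a term without a normal form proves the first claim.
If $Y$ is a fixed-point combinator, then $\omega := Y^\circ\,\code{Z}\,f$ satisfies $\omega \deq f\,\omega$ for every contractible $Z : \U_1$ and every $f : Z \to Z$.
Then $T + \wUA + R$ is inconsistent by lemma~\ref{lem:loops}.
\end{proof}

\end{document}
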